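\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stochastic Resonance in Type--III Intermittency at Arbitrary Modulation Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that {\it noise--free} stochastic resonance occurs in a class of piecewise smooth maps with type--III intermittency. For slow modulation of any amplitude and waveform, the signal and the spectral background follow from one integral equation, which we solve exactly when the chaotic bursts are short. The signal--to--noise ratio is then universal and has a maximum as a function of the bifurcation parameter. For weak modulation we obtain it in closed form for any fraction of time spent in the regular phase, and show that the maximum is unique. We also derive residence time distributions at arbitrary amplitude.
\end{abstract}
\maketitle

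\section{Introduction}

Stochastic resonance \cite{Ben81,Gam98} is the improvement of the response to a periodic force by fluctuations. Its standard description is a two--state process with modulated switching rates \cite{McN89}. It is recognized by a maximum of the signal--to--noise ratio (SNR) and by a periodic structure in the residence time distributions.

Deterministic chaos can take the place of the noise \cite{Ani93,Nic93}. Reibold, Just, Becker, and Benner \cite{Rei97} observed both signatures in spin waves near the onset of type--III intermittency \cite{Pom80}. They calculated the distribution of chaotic lengths for a piecewise linear map with a square--wave escape rate, taking the entrance into the chaotic phase to be independent of time. The maximum of the SNR was measured but not derived.

Later work has treated on--off intermittency \cite{Kra97}, other piecewise linear maps \cite{Sin98}, and crises \cite{Kra01}. Two--state theory has been extended to strong forcing for Markovian switching \cite{Cas03}. Closest to our subject is the theory of driven renewal processes of Goychuk and H\"anggi \cite{Goy04}. It takes the renewal property and the waiting time laws as input, and gives closed expressions in linear response. For intermittent maps without modulation, near--threshold spectra \cite{Miz85} and limit theorems at threshold \cite{Aar97,Ser20} are known. We know of no derivation of the resonance curve for type--III intermittency.

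In this letter we derive it from the deterministic dynamics, without assuming a renewal property. The key step is a change of clock which reduces the modulated problem, for short bursts, to Abel's integral equation. We state the results first and then prove them.

\section{Model and results}

Consider $x_{n+1}=T_n(x_n)$ on $[0,1]$ with $T_{n+N}=T_n$. The regular region is $I=[0,x_c]$ and the chaotic region is $Y=(x_c,1]$. The regular branch maps $I$ increasingly onto $[0,1]$. Its inverse is $g(x;\varepsilon_n)$, where $g$ is jointly $C^4$ and
\begin{equation}\label{g}
g'(0;\varepsilon)=e^{-\varepsilon},\qquad g(x;0)=x-ux^3+O(x^4),\qquad 0<g'(x;0)\le1,
\end{equation}
with $u>0$. Near the origin this is the type--III normal form $T(x)\simeq(1+\varepsilon)x+ux^3$. The bifurcation parameter is modulated as
\begin{equation}
\varepsilon_n=E\Big(\frac{n+1}N\Big)-E\Big(\frac nN\Big),\qquad E(t)=\lambda t+\int_0^tw(t')\,dt'.
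\end{equation}
Here $\lambda/N>0$ is the mean distance from threshold. The waveform $w$ is piecewise continuous, with period one and zero mean. Its size is arbitrary, so $\varepsilon_n$ may change sign.

The region $Y$ consists of a fixed number of intervals, each mapped monotonically onto $Y$ or onto $I$. The inverse branches are $\phi_j:Y\to Y$ and $\psi_j:I\to Y$, with at least one $\psi_j$. They are $C^2$, contract by a factor at most $\kappa<1$, and have uniformly bounded $\phi_j''/\phi_j'$ and $\psi_j''/\psi_j'$. We assume $|\psi_j'|\asymp\sigma$, where $\asymp$ means equality up to bounded positive factors and $\sigma=\sigma_N\in(0,1]$ converges as $N\to\infty$. A burst thus lasts of the order of $1/\sigma$ steps.

These branches may be modulated too, as in Ref.~\cite{Rei97}. We require that $\phi_j,\phi_j',\psi_j,\psi_j'/\sigma$ differ uniformly by $o(1)$ from limit functions which depend piecewise continuously, in the maximum norm, on the phase $t=n/N$. An example is $T_n(x)=e^{\varepsilon_n}x+(8-4e^{\varepsilon_n})x^3$ on $[0,1/2]$, with linear branches on $Y$.

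Freeze the limiting branches at phase $t$ and put $\varepsilon=0$. The first return map to $Y$ is uniformly expanding, with full branches and bounded distortion. By the R\'enyi--Adler theorem \cite{Aar97} its transfer operator $K_t$ has a unique invariant density $h_t$, which is positive and Lipschitz. The chaotic dynamics enters only through the reinjection profile $q^*_t$, its rescaled value $r$ at the origin, and the escape rate $\gamma$:
\begin{equation}
q_t^*=\lim_{N\to\infty}\sigma^{-1}\sum_jh_t\circ\psi_j\,|\psi_j'|,\qquad r(t)=\frac{q_t^*(0)}{\sqrt{2u}},\qquad\gamma(t)=\int_Iq_t^*\,dx .
\end{equation}
For periodic functions we write $\langle F\rangle=\int_0^1F\,dt$ and $\hat F=\langle Fe^{-2\pi it}\rangle$. Finally we introduce the clock $\theta$ and two related functions,
\begin{equation}
\theta(t)=\int_{-\infty}^te^{2E(t')}dt',\qquad v(t)=\theta(t)e^{-2E(t)},\qquad\Psi(s,t)=\frac{e^{E(s)}}{\sqrt{\theta(t)-\theta(s)}} .
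\end{equation}
The function $v$ is the periodic solution of $v'=1-2(\lambda+w)v$. Since $\theta(t+1)=e^{2\lambda}\theta(t)$, we have $\langle1/v\rangle=2\lambda$.

\medskip
\noindent{\it (A) Power spectrum.} Suppose that $\zeta=\lim1/(\sigma\sqrt N)$ exists and is finite. For large $N$, every initial density approaches one periodic state. In this state let $\chi_n=1$ if $x_n\in Y$ and $\chi_n=0$ otherwise, and let $P_n$ be the mean of $\chi_n$. The line amplitude, the background at the driving frequency, and the SNR are
\begin{equation}
M_N=\frac1N\sum_{n=0}^{N-1}P_ne^{-2\pi in/N},\quad
S_N=\frac1N\sum_{m=0}^{N-1}\sum_{l\in\mathbb Z}{\rm Cov}(\chi_m,\chi_{m+l})\cos\frac{2\pi l}N,\quad
R_N=\frac{N|M_N|^2}{S_N}.
\end{equation}
As $N\to\infty$, locally uniformly in $\lambda$, we have $\sigma\sqrt NM_N\to\hat J$ and
\begin{equation}\label{S}
\sigma^2S_N\to S=2\int_0^1ds\,J(s)\int_s^\infty dt\,[U(s,t)-J(t)]\cos2\pi(t-s).
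\end{equation}
Here $J=\lim_{s\to-\infty}U(s,\cdot)$, and $U$ is the unique nonnegative solution of
\begin{equation}\label{vol}
\zeta U(s,t)+\int_s^t\Psi(t',t)\,r(t')\,U(s,t')\,dt'=1 .
\end{equation}
For short bursts, $\zeta=0$, which includes every fixed $\sigma$, the solution at any amplitude is
\begin{equation}\label{sol}
U(s,t)=\frac{e^{E(t)}}{\pi r(t)\sqrt{\theta(t)-\theta(s)}},\qquad J(t)=\frac1{\pi r(t)\sqrt{v(t)}} .
\end{equation}
If $\zeta=0$ or the modulation is weak, then $S>0$ and $R_N\to R=|\hat J|^2/S$.

\medskip
\noindent{\it (B) Resonance at arbitrary amplitude.} Let $\zeta=0$, let $r$ be constant, and let $\hat w\ne0$. Then $R$ depends only on $\lambda$ and $w$, and not on the map. It is continuous in $\lambda$, positive for large $\lambda$, and obeys
\begin{equation}\label{bound}
R\le C\min(\lambda^{1/2},\lambda^{-1}),
\end{equation}
with $C$ depending only on $w$. Hence $R$ attains its maximum at some $0<\lambda<\infty$, and $R_N$ has an interior local maximum for all large $N$.

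\medskip
\noindent{\it (C) The resonance curve.} Let $0\le\zeta<\infty$ and $r=r_0[1+b(t)]$, where $w$ and $b$ are of order $A\ll1$. Put $y=\pi/\lambda$ and $a_n=4^{-n}\binom{2n}n$. Then
\begin{equation}\label{lin}
R=\frac{f\lambda}{\beta(y)}\left|\frac{\hat w}{2\lambda+2\pi i}-\hat b\right|^2+o(A^2),\qquad
\beta(y)={\rm Re}\,\frac{\sqrt\pi\,\Gamma(iy)}{\Gamma(\frac12+iy)}=\sum_{n\ge1}\frac{na_n}{n^2+y^2}.
\end{equation}
The factor $f=[1+\zeta\sqrt{2\lambda}/(\pi r_0)]^{-1}\in(0,1]$ is the fraction of time spent in the regular phase.

If $b=0$ and $\hat w\neq0$, the leading term has exactly one critical point $\lambda_*$, which is a maximum. It satisfies
\begin{equation}\label{star}
\frac\pi{16}<\lambda_*<\frac{2\pi}3\quad\mbox{for all }\zeta,\qquad\qquad 2<\lambda_*<\frac{2\pi}3\quad\mbox{for }\zeta=0 .
\end{equation}
So for short bursts the resonance occurs when the period lies between $2$ and $2.1$ times the growth time $N/\lambda$ of the regular state.

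If instead $w=0$ and $\hat b\ne0$, the leading term increases strictly with $\lambda$. Weak modulation of the chaotic branches alone, the mechanism modelled in Ref.~\cite{Rei97}, therefore gives no maximum in this regime. The experiment of Ref.~\cite{Rei97} modulated the microwave power, which is itself a bifurcation parameter.

\medskip
\noindent{\it (D) Residence times.} For finite $\zeta$, the mean number per period of regular phases longer than $\tau N$ tends to ${\cal N}(\tau)=\langle r(s)J(s)\Psi(s,s+\tau)\rangle$, averaged over $s$. For $\zeta=0$ this is
\begin{equation}\label{lam}
{\cal N}(\tau)=\frac1\pi\left\langle\frac1{v(s)}\Big[\frac{\theta(s+\tau)}{\theta(s)}-1\Big]^{-1/2}\right\rangle .
\end{equation}
At positive integers $\tau$ it equals its unmodulated value $(2\lambda/\pi)(e^{2\lambda\tau}-1)^{-1/2}$. Thus no modulation changes the weight between consecutive multiples of the period. At each multiple the density $-{\cal N}'$ is enhanced by the same factor $\langle v^{-2}\rangle/(2\lambda)^2$, which exceeds one unless $w=0$.

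Chaotic lengths become comparable to the period when $\sigma=1/N$. Start in this case with the uniform density on $Y$. The lengths $\tau N$ of the bursts beginning in any fixed later period have the limiting density
\begin{equation}\label{cha}
p(\tau)=\frac1{\langle\gamma\rangle}\Big\langle\gamma(s)\gamma(s+\tau)e^{-\int_s^{s+\tau}\gamma}\Big\rangle=-\frac{p_0'(\tau)}{\langle\gamma\rangle},\qquad
p_0(\tau)=\Big\langle\gamma(s+\tau)e^{-\int_s^{s+\tau}\gamma}\Big\rangle .
\end{equation}
This is the familiar interval density of a modulated Poisson process. For a square wave, $p_0$ is the long--period formula of Ref.~\cite{Rei97}. The extra factor $\gamma(s)/\langle\gamma\rangle$ is the entrance density which was taken constant there. In our limit $p_0/\langle\gamma\rangle$ is the probability of exceeding $\tau$.

\section{Theoretical analysis}

Below, $N$ is large, $\eta=N^{-1/2}$, and $\bar l=1+\min(l,N)$. Constants $c,C>0$ are independent of $N$ and of time. They are uniform for bounded $w$ and for $\lambda$ in compact subsets of $(0,\infty)$.

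\medskip
\noindent{\it 1. The regular phase.} Let $G=G_{k,n}=g(\cdot;\varepsilon_k)\circ\dots\circ g(\cdot;\varepsilon_{n-1})$ and $l=n-k$. The points which stay in $I$ from time $k$ to time $n$ form the interval $[0,\xi_{k,n}]$, where $\xi_{k,n}=G_{k,n}(x_c)$. We claim that
\begin{gather}
G(x)\asymp\frac{xe^{-\lambda l/N}}{(1+\bar lx^2)^{1/2}},\qquad
G'(x)\asymp\frac{e^{-\lambda l/N}}{(1+\bar lx^2)^{3/2}},\qquad
\Big|\frac{G''}{G'}\Big|\le\frac C{x+\eta},\label{G}\\
\sqrt{2uN}\,\xi_{k,n}\to\Psi(s,t)\qquad\mbox{if }k/N\to s,\ n/N\to t>s.\label{xi}
\end{gather}

Taylor expansion of (\ref{g}) gives, on $(0,1]$,
\begin{equation}\label{tay}
g^{-2}=e^{2\varepsilon'}[x^{-2}+2\tilde u(x)],\qquad
g'=(g/x)^3e^{2\varepsilon+O(x^3+|\varepsilon|x)},\qquad g''=O(x+|\varepsilon|).
\end{equation}
Here $\varepsilon'=\varepsilon[1+O(x)]$, and $\tilde u$ is continuous and positive on $[0,1]$ with $\tilde u(0)=u$. Let $z_0=x,\dots,z_l=G(x)$ be the backward orbit, and let $\Lambda_i$ be the sum of the first $i$ values of $\varepsilon'$ along it. Then
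\begin{equation}\label{z}
z_l^{-2}=e^{2\Lambda_l}\Big[x^{-2}+2\sum_{i<l}\tilde u(z_i)e^{-2\Lambda_i}\Big].
\end{equation}
Since $\varepsilon'=O(1/N)$, the last $\min(l,N)$ terms give $z_l\le C\bar l^{-1/2}$. It follows that $\Lambda_l-\Lambda_i\ge\lambda(l-i)/(2N)-C$. Inserting this in (\ref{z}) improves the bound to $z_l\le C(1+l)^{-1/2}e^{-\lambda l/4N}$. Consequently, uniformly in $l$,
\[
\sum_iz_i^3\le C,\qquad\frac1N\sum_iz_i\le C\eta,\qquad\Lambda_l=E(n/N)-E(k/N)+O(\eta).
\]
Now (\ref{z}) gives the estimate of $G$, and gives (\ref{xi}) as the limit of a Riemann sum. The product of the factors $g'$ telescopes to $G'\asymp(G/x)^3e^{2\Lambda_l}$, which is the second estimate. Finally,
\[
|G''/G'|\le C\sum_i(z_i+1/N)\,\frac{dz_i}{dx}\le C\min(Nx,1/x)+C,
\]
which is the third. In particular $G'\le C(1+l)^{-3/2}$ on $Y$.

\medskip
\noindent{\it 2. Regularity of the densities.} Steps 2 and 3 adapt the cone and coupling methods of Refs.~\cite{Liv99,You99,Kor21} to the length scale $\eta$. Let ${\cal C}_L$ consist of the functions $\rho\ge0$ which are Lipschitz on $I$ and on $Y$ and satisfy $|\rho'|\le L\rho/(x+\eta)$.

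After $l$ steps a density becomes a sum of terms $\rho\circ\Phi\,|\Phi'|$. Each inverse branch, defined on $I$ or on $Y$, has the form $\Phi=W_1\circ\dots\circ W_p\circ G_0$. Here $W_i=G_i\circ\phi_j$ or $G_i\circ\psi_j$, and $G_i$ is a regular composition of length $l_i\ge0$.

Since $\phi_j$ and $\psi_j$ take values in $Y$, step 1 gives $|W_i'|\le C(1+l_i)^{-3/2}$ and $|W_i''/W_i'|\le C$. For bounded $l_i$ we also have $|W_i'|\le\kappa+O(1/N)$. So all $W_i$ contract by a common factor $\kappa'<1$. The chain rule then gives $|\Phi''/\Phi'|\le L_0/(x+\eta)$ with a constant $L_0$.

It remains to bound
\[
d_\Phi(x)=|\Phi'(x)|\,\frac{x+\eta}{\Phi(x)+\eta}.
\]
If $p=0$, then (\ref{G}) gives $d_\Phi\le C$, and $d_\Phi\le Ce^{-\lambda l/N}$ for $l\ge N$. If $p\ge1$, it gives $(x+\eta)G_0'\le C\bar l_0^{-1/2}$ and $|W_1'|/W_1\le C/\bar l_1$. Hence $d_\Phi\le C\kappa'^p\,\bar l_*^{-1/2}$, where $l_*=\max l_i$. Because $(p+1)(l_*+1)>l$, this is at most $C\eta$ for $l\ge N$.

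Thus $d_\Phi\le C$ always, and $d_\Phi\le1/6$ for $l\ge KN$, where $K$ is a large fixed integer. The evolution therefore maps ${\cal C}_L$ into ${\cal C}_{CL+L_0}$ at all times, and into ${\cal C}_{L/6+L_0}$ after $KN$ steps. The same holds if some branches are discarded.

Fix $L=2L_0$ and call a probability density in ${\cal C}_{3L}$ admissible. Start at time $m$ with an admissible density, and let $P_n=\int_Y\rho_n$. The cone condition gives $\rho_n\le C/\eta$ everywhere. On $Y$ it gives $\rho_n\asymp P_n$, with Lipschitz constant at most $CP_n$. The reinjected density $q_{n+1}=\sum_j\rho_n\circ\psi_j|\psi_j'|$ then satisfies $q_{n+1}\asymp\sigma P_n$, with Lipschitz constant at most $C\sigma P_n$.

Sorting the points of $I$ by their last reinjection gives the exact balance
\begin{equation}\label{bal}
P_n+\int_0^{\xi_{m,n}}\rho_m\,dx+\sum_{k=m+1}^n\int_0^{\xi_{k,n}}q_k\,dx=1 .
\end{equation}
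Since $\xi_{k,n}\ge cl^{-1/2}$ for $n-k<l\le N$, any $l\le N$ consecutive times satisfy
\begin{equation}\label{win}
\sigma\sum_kP_k\le C\sqrt l .
\end{equation}

\medskip
\noindent{\it 3. Loss of memory.} Now let $\zeta<\infty$. Sum (\ref{bal}) over $m+(K-1)N\le n<m+KN$. The second term is at most $Ce^{-\lambda(K-1)}\le1/2$ for large $K$, and $\sum_n\xi_{k,n}\le C\sqrt N$. Hence
\[
N/2\le(1+C\sigma\sqrt N)\sum_{m\le k<m+KN}P_k .
\]
As $\sigma\sqrt N\ge c$, we get $\sigma\sum P_k\ge c\sqrt N$. Therefore
\[
\rho_{m+KN}(0)\ge\sum_kq_k(0)\,G'_{k,m+KN}(0)\ge c/\eta .
\]
This density belongs to ${\cal C}_L$. So it is at least $2\rho_*$, where $\rho_*=(c/2\eta)(1+x/\eta)^{-L}$ on $I$ and $\rho_*=0$ on $Y$. The mass of $\rho_*$ is bounded below independently of $N$. The remainder $\rho-\rho_*$ lies in ${\cal C}_{3L}$, because $\rho+\rho_*\le3(\rho-\rho_*)$.

We can thus remove a fixed common fraction from two admissible densities every $KN$ steps, and the normalized remainders are again admissible. Applying (\ref{win}) to the remainders gives
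\begin{equation}\label{mem}
\|\rho_n-\tilde\rho_n\|_1+\frac\sigma{\sqrt N}\sum_{k=n}^{n+N-1}\sup_Y|\rho_k-\tilde\rho_k|\le Ce^{-c(n-m)/N}.
\end{equation}
Starting with the uniform density at times $m\to-\infty$, we obtain a periodic state in ${\cal C}_{L_0}$. Every positive Lipschitz density eventually becomes admissible. Such densities are dense in $L^1$ among all densities, so the periodic state attracts them all.

\medskip
\noindent{\it 4. Averaging over the bursts.} Start at time $m$, with $m/N\to s$, from an admissible density on $Y$. Suppose that $\omega_N\to0$ and that $\mu_N=\omega_N\sum_{k\ge m}P_k\delta_{k/N}$ converges weakly on bounded intervals to a measure $\mu$ without atoms. We claim that
\begin{equation}\label{avg}
\frac{\omega_N}\sigma\sum_kq_k(x)\,\delta_{k/N}\to q_t^*(x)\,\mu(dt).
\end{equation}

On $Y$, for $n>m$,
\begin{equation}\label{ren}
\rho_n=\sum_j\rho_{n-1}\circ\phi_j|\phi_j'|+\sum_{l=1}^{n-m-1}q_{n-l}\circ G_{n-l,n}\,G_{n-l,n}' .
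\end{equation}
Sum this with weight $\omega_N$ over $n/N\in{\cal T}$, where ${\cal T}$ is a short interval without jumps of the limiting branches. The functions $\omega_N\sum\rho_n$ are bounded and equicontinuous on $Y$. Any subsequential limit $F$ has mass $\mu({\cal T})$ and Lipschitz constant at most $C\mu({\cal T})$.

The terms with $l>l_1$ contribute $O(l_1^{-1/2})$. In the other terms, shifting the summation window by $l+1$ steps costs $O(l_1\omega_N)$. Letting $N\to\infty$ and then $l_1\to\infty$, we find $\|F-K_tF\|_\infty\le\delta\mu({\cal T})$ for $t\in{\cal T}$. Here $\delta\to0$ uniformly as the length of ${\cal T}$ tends to zero.

By compactness and the uniqueness of $h_t$, the density $F/\mu({\cal T})$ is then uniformly close to $h_t$ whenever $\mu({\cal T})>0$. The same compactness argument shows that $h_t$ is piecewise continuous in $t$. Partitioning time into such intervals proves (\ref{avg}). If $\sigma\to0$, the second sum in (\ref{ren}) drops out of the limit. In that case (\ref{avg}) also holds when points leaving $Y$ are discarded.

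\medskip
\noindent{\it 5. Proof of (A).} Take $\omega_N=\sigma/\sqrt N$ in step 4. By (\ref{win}), subsequential limits $\mu$ exist and have no atoms. Multiply (\ref{bal}) by $N^{-1}$ times a continuous, compactly supported function of $n/N$, and sum over $n\ge m$.

The first term yields $\zeta\mu$, and the second is zero. In the third, pairs with $n-k<\delta N$ contribute $O(\sqrt\delta)$ by (\ref{G}) and (\ref{win}). For the other pairs the integral equals $q_k(0)\xi_{k,n}[1+o(1)]$. With (\ref{xi}) and (\ref{avg}) we obtain
\begin{equation}
\zeta\mu(dt)+dt\int_s^t\Psi(t',t)\,r(t')\,\mu(dt')=dt\qquad(t>s).
\end{equation}

If $\zeta>0$, then $\mu$ has a density $U\le1/\zeta$. It solves (\ref{vol}), a Volterra equation of the second kind with weakly singular kernel, and is therefore unique. If $\zeta=0$, multiply by $\theta'(t)[\theta(t_1)-\theta(t)]^{-1/2}$ and integrate over $s<t<t_1$. Abel's identity $\int_a^b[(b-\theta)(\theta-a)]^{-1/2}d\theta=\pi$ gives
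\[
\pi\int_s^{t_1}re^E\,d\mu=2\sqrt{\theta(t_1)-\theta(s)},
\]
which is (\ref{sol}). In both cases uniqueness shows that the whole sequence $\mu_N$ converges.

Compare these evolutions with the periodic state by (\ref{mem}), and let $s\to-\infty$. The measures $\omega_N\sum P_k\delta_{k/N}$ of the periodic state then converge to $J\,dt$, Eq.~(\ref{avg}) holds for them, and
\begin{equation}\label{tail}
\int_t^{t+1}|U(s,t')-J(t')|\,dt'\le Ce^{-c(t-s)}.
\end{equation}
This proves the limit of $M_N$.

Let $P_n^{(m)}$ be the probability of $x_n\in Y$ given $x_m\in Y$. Then
\[
\sigma^2S_N=2\sum_{m=0}^{N-1}\omega_NP_m\sum_{n>m}\omega_N\big(P_n^{(m)}-P_n\big)\cos\frac{2\pi(n-m)}N+O(\omega_N).
\]
The conditional initial densities are admissible, so (\ref{mem}) bounds the tail of the inner sum uniformly. This sum converges to the inner integral in (\ref{S}) along every sequence $m/N\to s$. It therefore converges uniformly to a continuous function of $s$, and (\ref{S}) follows.

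The argument is unchanged for a sequence $\lambda_N\to\lambda$. This gives local uniformity in $\lambda$ and continuity of the limits. Positivity of $S$ is shown in steps 6 and 7.

\medskip
\noindent{\it 6. Proof of (B).} For $\zeta=0$ we have $U(s,t)=J(t)\sum_{n\ge0}a_n[\theta(s)/\theta(t)]^n$. The periodic functions
\[
Z_n(t)=\int_{-\infty}^tJ(s)\Big[\frac{\theta(s)}{\theta(t)}\Big]^ne^{2\pi i(s-t)}ds
\]
solve $Z_n'+(2\pi i+n/v)Z_n=J$. Hence
\[
S=2\sum_{n\ge1}a_n{\rm Re}\langle JZ_n\rangle=2\sum_{n\ge1}na_n\langle|Z_n|^2/v\rangle .
\]
Averaging the equation for $Z_n$ gives $\langle J\rangle=\langle(2\pi i+n/v)Z_n\rangle$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
S\ge\langle J\rangle^2\sum_{n\ge1}\frac{2na_n}{4\pi^2\langle v\rangle+2\lambda n^2}>0 .
\end{equation}

In the rest of this step the constants depend on $w$ only. We have
\[
2\lambda v(t)=2\lambda\int_0^\infty\exp\Big(-2\lambda\tau-2\int_{t-\tau}^tw\Big)d\tau,\qquad\Big|\int_{t-\tau}^tw\Big|\le C\min(\tau,1).
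\]
So $2\lambda v\asymp1$ and $|2\lambda v-1|\le C\min(1,\lambda^{-1})$. Since $a_n\asymp n^{-1/2}$, Eq.~(\ref{low}) gives $S\ge c\langle J\rangle^2\min(\lambda^{-1/2},\lambda^{-1})$. For constant $r$, Eq.~(\ref{sol}) gives $|\hat J|\le C\langle J\rangle\min(1,\lambda^{-1})$, and $r$ cancels from $R$. This proves (\ref{bound}).

As $\lambda\to\infty$, the function $\lambda(2\lambda v-1)$ tends to $-w$ boundedly almost everywhere. Thus $\hat J/\langle J\rangle=\hat w/(2\lambda)+o(1/\lambda)$, and $R>0$ for large $\lambda$.

\medskip
\noindent{\it 7. Derivation of Eq.~(\ref{lin}).} This is a renewal calculation of the kind made in Ref.~\cite{Goy04}, simplified by the exact solution (\ref{sol}). Without modulation,
\[
\Psi(s,s+\tau)=\sqrt{2\lambda}\,(e^{2\lambda\tau}-1)^{-1/2}.
\]
Its integral is $m_0=\pi/\sqrt{2\lambda}$. By Euler's Beta integral its Laplace transform at $2\pi i$ is $m_0/D$, where
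\[
D=\frac{\sqrt\pi\,\Gamma(1+iy)}{\Gamma(\frac12+iy)}=iy\sum_{n\ge0}\frac{a_n}{n+iy},\qquad{\rm Im}\,D=y\beta(y).
\]
Equation (\ref{vol}) gives $J_0=1/(\zeta+r_0m_0)$. The chaotic fraction is $\zeta J_0$, so $f=r_0m_0J_0$. The Laplace transform of $U$ at $2\pi i$ is $J_0D/\{2\pi i[f+(1-f)D]\}$. Its real part gives the unmodulated background
\begin{equation}\label{S0}
S_0=\frac{J_0^2\,f\,\beta(y)}{\lambda\,|f+(1-f)D|^2}>0 .
\end{equation}
On bounded time intervals $U$ depends continuously in $L^1$ on $w$ and $r$, by (\ref{sol}) or by the Neumann series of (\ref{vol}). Together with (\ref{tail}) this gives $S=S_0+o(1)$ as $A\to0$.

For the signal, let ${\cal K}F(t)=\int_{-\infty}^t\Psi(s,t)F(s)\,ds$. Write $J=J_0(1+j)$ and $(2\lambda v)^{-1/2}=1+\nu$. The differential equation for $v$ gives $\hat\nu=\hat w/(2\lambda+2\pi i)+O(A^2)$. Abel's identity reads ${\cal K}(1+\nu)=m_0$, and (\ref{vol}) with $s\to-\infty$ reads $\zeta J+{\cal K}(rJ)=1$. Together they give exactly
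\[
(1-f)j+\frac f{m_0}{\cal K}[(1+b)j]=\frac f{m_0}{\cal K}(\nu-b).
\]

The kernel of ${\cal K}$ is $1+O(A)$ times the unmodulated one. The latter is a positive sum of decaying exponentials, so its Fourier multipliers have positive real part. For $f<1$ the operator on the left is thus boundedly invertible on periodic $L^2$ functions when $A$ is small. It follows that
\[
\hat j=\frac{f(\hat\nu-\hat b)}{f+(1-f)D}+O(A^2).
\]
For $f=1$ the same formula follows from (\ref{sol}). Dividing $J_0^2|\hat j|^2$ by (\ref{S0}) proves (\ref{lin}).

\medskip
\noindent{\it 8. Uniqueness of the maximum.} Let $\alpha(y)=\arg D$, which tends to $\pi/4$ as $y\to\infty$. Since $|D|^2=\pi y\coth\pi y$,
\begin{equation}\label{el}
-\frac{y\beta'}\beta=\frac12+X_0-X,\qquad X_0=\frac{\pi y}{\sinh2\pi y},\qquad X=\frac{V\cot\alpha}y,\qquad V=y^2\alpha'.
\end{equation}
For $b=0$, the leading term of (\ref{lin}) is proportional to $fy/[(1+y^2)\beta]$, and $d\ln f/d\ln y=(1-f)/2$. Minus its derivative on logarithmic scales is therefore
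\begin{equation}
\Delta(y)=\frac{y^2-1}{y^2+1}+\frac{y\beta'}\beta-\frac{1-f}2=\frac f2-\frac2{1+y^2}-X_0+X .
\end{equation}
We must show that $\Delta$ has one zero.

The integral representation of the digamma function gives $\alpha'=2\int_0^\infty H(t)\cos2yt\,dt$, with $H=1/(1+e^t)$. Integration by parts yields
\[
V=\frac18-\frac12\int_0^\infty H''\cos2yt\,dt=\frac18+\frac1{8y^2}\Big[\frac18+\int_0^\infty H''''\cos2yt\,dt\Big].
\]
The function $z=-H'$ decreases from $1/4$ to $0$, and
\[
H'''=6z^2-z,\qquad H''''=z(1-12z)\sqrt{1-4z}.
\]
Hence $\int|H''''|=5/24$, and $|H'''|,|H''''|\le z$. Two integrations by parts in $V'=\int tH''\sin2yt\,dt$ give $|V'|\le(4y^2)^{-1}\int(2+t)z\,dt$. We conclude that
\begin{equation}\label{V}
\frac18-\frac1{96y^2}\le V\le\frac18+\frac1{24y^2},\qquad|V'|\le\frac{1+\ln2}{4y^2},\qquad
\frac1{8y}-\frac1{288y^3}\le\frac\pi4-\alpha\le\frac1{8y}+\frac1{72y^3}.
\end{equation}
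For $y\ge1$ these bounds imply $1\le\cot\alpha\le1+1/(3y)$ and
\[
y^2|X'|\le(V+y|V'|)\cot\alpha+\frac{V^2}{y\sin^2\alpha}
\le\Big(\frac18+\frac{0.465}y\Big)\Big(1+\frac1{3y}\Big)+\frac{0.078}y\le\frac18+\frac3{4y}.
\]

There are now three ranges.
\begin{itemize}
\item For $y\le1$, we have $\Delta<0$ because $\beta$ decreases.
\item For $1\le y\le16$, use that $f$ is nondecreasing and $X_0$ decreases. This gives
\[
y^3\Delta'\ge\frac{4y^4}{(1+y^2)^2}-\Big(\frac y8+\frac34\Big)>0 .
\]
Indeed, on $[1,2)$, $[2,4]$ and $[4,16]$ the first term is at least $1$, $2.5$ and $3.5$, and the bracket is below $1$, $1.3$ and $2.8$.
\item For $y\ge16$, Eq.~(\ref{V}) gives $X\ge1/(8y)\ge2/y^2>2/(1+y^2)+X_0$. So $\Delta>0$.
\end{itemize}
Thus $\Delta$ has exactly one zero $y_*<16$, and it corresponds to a maximum. At $y=3/2$, Eq.~(\ref{V}) gives $X<0.115$, so $\Delta\le X-3/26<0$. At $y=\pi/2$ it gives $X>0.088$, while $X_0<0.001$ and $2/(1+y^2)<0.577$. So $\Delta(\pi/2)>0$ if $f=1$. With $\lambda_*=\pi/y_*$ this proves (\ref{star}).

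For $w=0$ the leading term is proportional to $f/(y\beta)$. Its derivative on logarithmic scales is $-y\beta'/\beta-(1+f)/2$, so it suffices to show $-y\beta'/\beta<1/2$. For $y\ge1$ this follows from (\ref{el}) and $X\ge11/(96y)>X_0$. On $(0,1]$ the ratio is increasing, because $-y\beta'=2\sum na_ny^2/(n^2+y^2)^2$ increases there and $\beta$ decreases. Hence the leading term decreases with $y$ and increases with $\lambda$. This completes (C).

\medskip
\noindent{\it 9. Proof of (D).} The mean number of regular phases in question is $\sum_{k=1}^N\int_0^{\xi_{k,k+\lfloor\tau N\rfloor}}q_k\,dx$. By (\ref{xi}) and (\ref{avg}) it tends to ${\cal N}(\tau)$, and (\ref{sol}) gives (\ref{lam}). The statements for integer $\tau$ follow from $\theta'/\theta=1/v$, $\theta(s+\tau)=e^{2\lambda\tau}\theta(s)$, and $\langle1/v\rangle=2\lambda$.

Now let $\sigma=1/N$. Steps 1, 2 and 4 did not require finite $\zeta$. Equation (\ref{bal}) gives $1-P_n\le C\sigma\sqrt N\to0$. Step 4 with $\omega_N=1/N$ then shows that exits from $Y$ have the limiting intensity $\gamma(t)\,dt$. In any time interval the mean numbers of entrances and exits differ by the change of $P_n$, which tends to zero. So entrances have the same limiting intensity.

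Condition on an entrance at time $m$, with $m/N\to s$, and discard points when they leave $Y$. The conditional density is admissible by step 2. The surviving mass changes by $O(1/N)$ per step, so it has locally uniform subsequential limits $Q(t)$. By the last remark of step 4, each satisfies $Q'=-\gamma Q$ and $Q(s)=1$.

The probability of a length exceeding $\tau N$ therefore tends to $\langle\gamma(s)e^{-\int_s^{s+\tau}\gamma}\rangle/\langle\gamma\rangle$. The $s$--derivative of the exponential has zero average, so the numerator equals $p_0(\tau)$. Differentiating in $\tau$ gives (\ref{cha}).

\section{Conclusions}

We have derived both signatures of noise--free stochastic resonance from the dynamics of type--III intermittent maps. For short bursts, the SNR and the distribution of regular lengths are explicit at every amplitude and waveform. For weak forcing, the maximum of the SNR is unique and is due to the modulation of the bifurcation parameter. For short bursts its position is fixed to within five percent by $2<\lambda_*<2\pi/3$, with no adjustable constant.

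These results concern the limit of long periods, at fixed cubic coefficient, for Markov maps and a two--state signal. We have not fitted the spin--wave data, and we do not explain the maximum of the mean chaotic length as a function of frequency reported in Ref.~\cite{Rei97}. Uniqueness of the SNR maximum at large amplitude remains open. The prediction that, for short bursts, the optimal distance from threshold is proportional to the driving frequency can be tested directly, since that distance can be measured from the growth rate of the regular phase.

\end{document}
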